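\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restated}{Theorem}
\DeclareMathOperator{\Pull}{Pull}
\DeclareMathOperator{\Round}{Round}
\DeclareMathOperator{\Step}{Step}

\begin{document}

\title{A short proof that expander codes correct $\Omega(n)$ errors in $O(n)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An expander code is built from a bipartite graph with vertex expansion ratio $\delta$ and an inner code with minimum distance $d_0$. Cheng, Ouyang, Shangguan and Shen asked which pairs $(\delta,d_0)$ guarantee that $\Omega(n)$ errors can be corrected in $O(n)$ time. They proved that $\delta d_0>3$ suffices, using a decoder that searches exhaustively through sequences of flips. Zhou and Guo later reached $\delta d_0>2$, with a larger decoding radius, by derandomizing a weighted flipping algorithm.

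In this paper, we give one short proof of both results. Our decoder stores a fractional value at each variable and repeats a single deterministic rule: each constraint moves its local word toward the nearest inner codeword, and each variable averages the results and rounds to constant precision. Every iteration shrinks the $\ell_1$-distance to the transmitted codeword by a constant factor, so no search or derandomization is needed.
\end{abstract}

\section{Introduction}

Codes defined by sparse graphs go back to Gallager \cite{Gallager}, and much of their appeal is that they can be decoded by repeating simple local operations. In the general construction of Tanner \cite{Tanner}, one takes a $(c,d)$-regular bipartite graph $G$ with parts $L=[n]$ and $R$, and a linear \emph{inner code} $C_0\subseteq\mathbb F_2^d$ of minimum distance $d_0$. The associated \emph{Tanner code} is
\[
T(G,C_0):=\{x\in\mathbb F_2^n:\ x_{N(u)}\in C_0\text{ for all }u\in R\},
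\]
where $x_{N(u)}$ lists the coordinates of $x$ at the neighbors of $u$, in a fixed order. For $\alpha,\delta\in(0,1]$, the graph $G$ is a \emph{$(c,d,\alpha,\delta)$-bipartite expander} if
\begin{equation}\label{eq:expansion}
|N(S)|\ge\delta c|S|\qquad\text{for all }S\subseteq L\text{ with }|S|\le\alpha n,
\end{equation}
and $T(G,C_0)$ is then called an \emph{expander code}.

When $C_0$ is the parity-check code, Sipser and Spielman \cite{SS} corrected $\Omega(n)$ errors in linear time for $\delta>\frac34$, and Viderman \cite{Viderman} did so for $\delta>\frac23-\frac1{6c}$. Dowling and Gao \cite{DG} showed that any $\delta>0$ will do, provided that $d_0=\Omega(c\delta^{-2})$. These results led Cheng, Ouyang, Shangguan and Shen \cite{COSS} to the following question.

\begin{question}[\cite{COSS}]\label{que}
For which $\delta$ and $d_0$ does every expander code with these parameters have an $O(n)$-time decoder that corrects $\Omega(n)$ errors?
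\end{question}

Their main theorem is that $\delta d_0>3$ is sufficient, and they gave a construction showing that $\delta d_0>1$ is necessary. Zhou and Guo \cite{ZG} subsequently lowered the sufficient condition to $\delta d_0>2$. Our aim is to give a much simpler proof of sufficiency.

\subsection{Main results}

We prove the following theorem from first principles.

\begin{theorem}\label{thm:main}
Suppose that $G$ is a $(c,d,\alpha,\delta)$-bipartite expander, that $C_0\subseteq\mathbb F_2^d$ is a linear code of minimum distance $d_0$, and that $\delta d_0>2$. Then $T(G,C_0)$ has a deterministic decoder that corrects every pattern of at most $\alpha n$ errors in $O(n)$ time.
\end{theorem}

The main theorem of Cheng et al.\ \cite[Theorem 3]{COSS} assumes $\delta d_0>3$ and corrects $\gamma n$ errors in linear time, where
\[
\gamma=\frac{2\alpha}{d_0(1+0.5c\delta)}.
\]
Their assumption forces $d_0>3$, and hence $\gamma<\alpha$. Thus Theorem~\ref{thm:main} contains their theorem in full. It also contains \cite[Theorem 6]{COSS}, which reaches $\alpha n$ errors for $\delta d_0>3$ by a randomized algorithm. The statement of Theorem~\ref{thm:main} is due to Zhou and Guo \cite[Theorem 1.1]{ZG}; our contribution is the decoder and its proof.

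\subsection{Notations and definitions}

Vertices in $L$ have degree $c$ and are called \emph{variables}. Vertices in $R$ have degree $d$ and are called \emph{constraints}. We write $N(S)$ for the set of neighbors of a vertex set $S$. All parameters other than $n$ are constants. Running time is measured on a random access machine, with $G$ given by adjacency lists.

We identify $\mathbb F_2$ with $\{0,1\}\subseteq\mathbb R$, and all arithmetic below is over the reals. The symbol $\|\cdot\|$ always denotes the $\ell_1$-norm, so for binary vectors $\|x-y\|$ is the Hamming distance. For $z\in[0,1]^n$, the set of \emph{unsatisfied} constraints is
\[
U(z):=\{u\in R:\ z_{N(u)}\notin C_0\}.
\]
In particular, a constraint that sees a non-integral value is unsatisfied.

\subsection{Some related works}

We first recall the two proofs with which ours should be compared. Both keep a binary word and improve it by flipping bits.

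\begin{itemize}
\item In \cite{COSS}, a constraint whose local word is close to $C_0$ votes to flip one variable. For some $m\in[c]$, flipping the variables with exactly $m$ votes removes a constant fraction of the errors, but the decoder does not know $m$. It therefore tries all sequences $(m_1,\ldots,m_s)\in[c]^s$ for a large constant $s$, and judges them by the number of unsatisfied constraints. The proof must compare this number with the number of errors in both directions, prune sequences before the error set outgrows \eqref{eq:expansion}, and undo failed attempts cheaply.

\item In \cite{ZG}, a constraint whose local word is at distance $r$ from $C_0$, with $1\le r<d_0/2$, casts a vote of weight $1-2r/d_0$. Each variable is then flipped with probability $1/c$ times the total weight it receives. This removes, in expectation, at least a $(\delta-2/d_0)$-fraction of the errors. A concentration argument turns this estimate into a randomized decoder, and a separate derandomization gives the deterministic one.
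\end{itemize}

We borrow the weight $1-2r/d_0$ from Zhou and Guo, and Lemma~\ref{lem:pull} below is a real-valued version of their estimate for a single vote. As in \cite{DG,COSS,ZG}, linear time comes from working only near unsatisfied constraints and summing a geometric series.

Fractional words are also familiar in decoding. The observation that a fractional word has at most one codeword at $\ell_1$-distance less than $d_0/2$ underlies Forney's generalized minimum distance decoding \cite{Forney}. Feldman et al.\ \cite{FMSSW} analyzed a linear programming decoder by means of expansion. Moving local copies toward their constraints and then averaging them is the pattern of the ``divide and concur'' method \cite{GE,YWD}. Finally, the expression in Lemma~\ref{lem:expansion} is the standard concave relaxation of a coverage function (see, e.g., \cite{AS}). None of the results in these papers is needed for our proof.

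\subsection{Key ideas of the proof}

The difficulty in the earlier proofs is that the votes point in the right direction only on average, whereas each bit must be either flipped or left alone. We remove the need to make this choice.

\begin{itemize}
\item[(a)] Variables take values in $[0,1]$, so a weak vote simply causes a small move. Progress is measured by the $\ell_1$-distance to the transmitted codeword, and it can be bounded one constraint at a time.

\item[(b)] The error is now a fractional vector, whose support may be far larger than $\alpha n$. This does no harm: by concavity, expansion extends to all fractional vectors of norm at most $\lfloor\alpha n\rfloor$.

\item[(c)] For linear time, the values must have constant precision. Rounding to the nearest grid point could double a small error, so we round \emph{away from $1/2$} instead. This can only hurt a variable whose error is already at least $1/2$, and there the relative loss is small.
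\end{itemize}

The distance to the transmitted codeword then decreases in every iteration. Hence there is nothing to guess, prune or undo, and the same rule applies from the first iteration to the last.

\subsection{Future research directions}

Cheng et al.\ \cite{COSS} conjectured that $\delta d_0>1$ already suffices in Question~\ref{que}. Our argument does not enter the range $1<\delta d_0\le2$. The obstacle is a local word halfway between two inner codewords at distance $d_0$, since no move brings it closer to both. For $d_0=2$ and $d_0=3$, erasure-based decoders cover part of this range \cite{Viderman,ZG}. It would be interesting to combine them with fractional values.

\section{Three auxiliary lemmas}

The lemmas in this section concern the graph, the inner code and the rounding, in that order.

\begin{lemma}\label{lem:expansion}
If $G$ is a $(c,d,\alpha,\delta)$-bipartite expander, then every $f\in[0,1]^n$ with $\|f\|\le\lfloor\alpha n\rfloor$ satisfies
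\[
\sum_{u\in R}\min\{1,\|f_{N(u)}\|\}\ \ge\ \delta c\,\|f\|.
\]
\end{lemma}

\begin{proof}
On the polytope $\{f\in[0,1]^n:\sum_v f_v\le\lfloor\alpha n\rfloor\}$, the left side is concave and the right side is linear, so it is enough to check the extreme points. These are binary vectors. Indeed, two non-integral coordinates could be perturbed by $\pm(\eta,-\eta)$ for small $\eta>0$ without leaving the polytope. A single non-integral coordinate forces $\sum_vf_v<\lfloor\alpha n\rfloor$, and so could be perturbed by $\pm\eta$. Finally, when $f$ is the indicator vector of a set $S$, the left side is $|N(S)|$ and the inequality is \eqref{eq:expansion}.
\end{proof}

Next we define the move made by a constraint. Given $a\in[0,1]^d$, let $w$ be a codeword of $C_0$ nearest to $a$, and put $r=\|a-w\|$. If $r\ge d_0/2$, set $\Pull(a):=a$. Otherwise $w$ is unique, and we let $\Pull(a)$ be the point on the line segment from $a$ to $w$ whose distance from $a$ is
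\[
\min\Big\{r,\ 1-\frac{2r}{d_0}\Big\}.
\]
Thus $\Pull$ maps $[0,1]^d$ to itself and fixes every codeword of $C_0$.

\begin{lemma}\label{lem:pull}
Let $a\in[0,1]^d$, $b\in C_0$ and $k=\|a-b\|$. Then
\[
\|\Pull(a)-b\|\ \le\ \Big(1+\frac{2}{d_0}\Big)k-\min\{1,k\}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, every codeword other than $b$ is at distance at least $d_0-k$ from $a$.

If $k<d_0/2$, it follows that $w=b$ and $r=k$. The distance to $b$ therefore drops by $\min\{k,1-2k/d_0\}$, which is at least $\min\{1,k\}-2k/d_0$.

If $k\ge d_0/2$, it suffices to show that $\|\Pull(a)-a\|\le2k/d_0-1$. This is clear when $\Pull(a)=a$. Otherwise $r<d_0/2\le k$, so $w\ne b$ and $r\ge d_0-k$. Hence $\|\Pull(a)-a\|\le1-2r/d_0\le2k/d_0-1$.
\end{proof}

Lastly, for a positive integer $q$, let $Q:=\{0,\frac1q,\frac2q,\ldots,1\}$, and define $\Round:[0,1]\to Q$ by
\[
\Round(t):=\begin{cases}\lfloor qt\rfloor/q&\text{if }t\le1/2,\\ \lceil qt\rceil/q&\text{if }t>1/2.\end{cases}
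\]
Note that $\Round$ fixes every element of $Q$.

\begin{lemma}\label{lem:round}
For $t\in[0,1]$ and $b\in\{0,1\}$, we have $|\Round(t)-b|\le(1+2/q)\,|t-b|$.
\end{lemma}

\begin{proof}
If $|t-b|<1/2$, then $\Round(t)$ lies between $t$ and $b$. Otherwise, rounding moves $t$ by at most $1/q\le(2/q)|t-b|$.
\end{proof}

\section{Deterministic decoding: Correcting \texorpdfstring{$\alpha n$ errors in $O(n)$ time}{linearly many errors in linear time}}

\begin{restated}[restatement of Theorem~\ref{thm:main}]
Suppose that $G$ is a $(c,d,\alpha,\delta)$-bipartite expander, that $C_0\subseteq\mathbb F_2^d$ is a linear code of minimum distance $d_0$, and that $\delta d_0>2$. Then $T(G,C_0)$ has a deterministic decoder that corrects every pattern of at most $\alpha n$ errors in $O(n)$ time.
\end{restated}

The proof uses two constants,
\[
\epsilon:=\delta-\frac2{d_0}\in(0,1)\qquad\text{and}\qquad q:=\Big\lceil\frac4\epsilon\Big\rceil .
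\]

\subsection{The decoding algorithm -- SoftDecode}

For $z\in Q^n$, define $\bar z\in[0,1]^n$ and $\Step(z)\in Q^n$ by
\begin{equation}\label{eq:step}
\bar z_v:=\frac1c\sum_{u\in N(v)}\Pull(z_{N(u)})_v
\qquad\text{and}\qquad
\Step(z)_v:=\Round(\bar z_v)\qquad(v\in L),
\end{equation}
where the coordinates of $\Pull(z_{N(u)})$ are indexed by $N(u)$. The decoder applies this map until all constraints are satisfied.

\begin{algorithm}[htbp]
\caption{Pull, average and round -- SoftDecode}
\begin{algorithmic}[1]
\REQUIRE $G$, $C_0$, and a received word $x\in\{0,1\}^n$
\STATE $z\gets x$
\WHILE{$U(z)\ne\emptyset$}
\STATE $z\gets\Step(z)$
\ENDWHILE
\RETURN $z$
\end{algorithmic}
\end{algorithm}

The first of the following lemmas measures the progress made by one iteration, and the second bounds its cost.

\begin{lemma}\label{lem:progress}
If $y\in T(G,C_0)$ and $z\in Q^n$ satisfy $\|z-y\|\le\lfloor\alpha n\rfloor$, then
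\[
\|\Step(z)-y\|\le(1-\epsilon/2)\,\|z-y\|.
\]
\end{lemma}

\begin{lemma}\label{lem:time}
Let $z\in Q^n$. If $U(z)=\emptyset$, then $\Step(z)=z$. Otherwise, given $z$ and a list of $U(z)$, one can replace them by $\Step(z)$ and a list of $U(\Step(z))$ in $O(|U(z)|)$ time.
\end{lemma}

We deduce the theorem first, and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\{0,1\}^n$ differ from $y\in T(G,C_0)$ in at most $\alpha n$ coordinates, so that $\|x-y\|\le\lfloor\alpha n\rfloor$. Put $z^0=x$ and $z^{i+1}=\Step(z^i)$ for $i\ge0$. By Lemma~\ref{lem:progress} and induction, $\|z^i-y\|\le(1-\epsilon/2)^i\|x-y\|$ for all $i$.

Every unsatisfied constraint is adjacent to a variable $v$ with $z^i_v\ne y_v$. Each such variable has $c$ neighbors and contributes at least $1/q$ to $\|z^i-y\|$. Therefore
\begin{equation}\label{eq:U}
|U(z^i)|\le cq\,\|z^i-y\|\le cq\,(1-\epsilon/2)^i\|x-y\|.
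\end{equation}
In particular, SoftDecode stops after $O(\log n)$ iterations, at some $z^\ell$ with $U(z^\ell)=\emptyset$. By Lemma~\ref{lem:time} we have $\Step(z^\ell)=z^\ell$, and Lemma~\ref{lem:progress} then forces $z^\ell=y$.

Initialization, including listing $U(x)$, takes $O(n)$ time. By Lemma~\ref{lem:time} and \eqref{eq:U}, the total time of all iterations is at most a constant times
\[
\sum_{i\ge0}|U(z^i)|\le\frac{2cq}{\epsilon}\,\|x-y\|=O(n).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:progress}}

Put $f_v=|z_v-y_v|$ for $v\in L$, and $k_u=\|f_{N(u)}\|=\|z_{N(u)}-y_{N(u)}\|$ for $u\in R$. Since each variable has degree $c$, we have $\sum_{u\in R}k_u=c\|z-y\|$. Now
\begin{align*}
c\,\|\bar z-y\|
&\le\sum_{u\in R}\|\Pull(z_{N(u)})-y_{N(u)}\|
&&\text{by \eqref{eq:step} and the triangle inequality}\\
&\le\Big(1+\frac2{d_0}\Big)\sum_{u\in R}k_u-\sum_{u\in R}\min\{1,k_u\}
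&&\text{by Lemma~\ref{lem:pull}, as }y_{N(u)}\in C_0\\
&\le\Big(1+\frac2{d_0}-\delta\Big)c\,\|z-y\|
&&\text{by Lemma~\ref{lem:expansion}.}
\end{align*}
That is, $\|\bar z-y\|\le(1-\epsilon)\|z-y\|$. Applying Lemma~\ref{lem:round} to each coordinate and using $2/q\le\epsilon/2$, we obtain
\[
\|\Step(z)-y\|\le(1+\epsilon/2)(1-\epsilon)\|z-y\|\le(1-\epsilon/2)\|z-y\|,
\]
which proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:time}}

Write $U=U(z)$. If $v\notin N(U)$, then $z_{N(u)}\in C_0$ for every $u\in N(v)$. Since $\Pull$ fixes codewords and $\Round$ fixes the elements of $Q$, we get $\Step(z)_v=z_v$. So only the variables in $N(U)$ can change, which gives the first assertion.

There are at most $d|U|$ such variables. The new value of each is computed from \eqref{eq:step} in constant time, because $\Pull$ is evaluated only on the constant-size set $Q^d$, where its values are rational and can be tabulated. We compute all the new values first, and then write them into $z$.

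A constraint outside $N(N(U))$ was satisfied and sees no change. Hence the new list is obtained by testing the at most $cd|U|$ constraints in $N(N(U))$, each in constant time. To avoid repetitions, we keep one marker bit per vertex, set it when the vertex is listed, and clear it by a second pass through that list. The whole update takes $O(|U|)$ time.\qed

{\small
\begin{thebibliography}{99}

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: a new method of constructing algorithms with proven performance guarantee.
\emph{J. Comb. Optim.}, 8(3):307--328, 2004.

\bibitem{COSS}
K.~Cheng, M.~Ouyang, C.~Shangguan, and Y.~Shen.
When can an expander code correct $\Omega(n)$ errors in $O(n)$ time?
arXiv:2312.16087. Extended abstract in \emph{APPROX/RANDOM 2024}; journal version in \emph{IEEE Trans. Inform. Theory}, 2025. Theorem numbers refer to the arXiv version.

\bibitem{DG}
M.~Dowling and S.~Gao.
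Fast decoding of expander codes.
\emph{IEEE Trans. Inform. Theory}, 64(2):972--978, 2018.

\bibitem{FMSSW}
J.~Feldman, T.~Malkin, R.~A. Servedio, C.~Stein, and M.~J. Wainwright.
LP decoding corrects a constant fraction of errors.
\emph{IEEE Trans. Inform. Theory}, 53(1):82--89, 2007.

\bibitem{Forney}
G.~D. Forney, Jr.
Generalized minimum distance decoding.
\emph{IEEE Trans. Inform. Theory}, 12(2):125--131, 1966.

\bibitem{Gallager}
R.~G. Gallager.
Low-density parity-check codes.
\emph{IRE Trans. Inform. Theory}, 8(1):21--28, 1962.

\bibitem{GE}
S.~Gravel and V.~Elser.
Divide and concur: a general approach to constraint satisfaction.
\emph{Phys. Rev. E}, 78:036706, 2008.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
Expander codes.
\emph{IEEE Trans. Inform. Theory}, 42(6):1710--1722, 1996.

\bibitem{Tanner}
R.~M. Tanner.
A recursive approach to low complexity codes.
\emph{IEEE Trans. Inform. Theory}, 27(5):533--547, 1981.

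\bibitem{Viderman}
M.~Viderman.
Linear-time decoding of regular expander codes.
\emph{ACM Trans. Comput. Theory}, 5(3), Article 10, 2013.

\bibitem{YWD}
J.~S. Yedidia, Y.~Wang, and S.~C. Draper.
Divide and concur and difference-map BP decoders for LDPC codes.
\emph{IEEE Trans. Inform. Theory}, 57(2):786--802, 2011.

\bibitem{ZG}
Z.~Zhou and Z.~Guo.
Improved decoding of Tanner codes.
arXiv:2501.12293. Conference version in \emph{IEEE ISIT 2025}.

\end{thebibliography}
}

\end{document}
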